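\documentclass[aps,preprint]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{Primordial black holes, zero-point energy and charge quantization: A dynamical cut-off}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zeynizadeh and Nouri-Zonoz postulated that the radius $r_H$ of primordial black holes (PBHs) cuts off the zero-point energy, so that $\rho_\Lambda\propto r_H^{-4}$. We derive this relation from a local action whose only scale is Newton's constant. The PBHs are extremal dyons of a hidden gauge field, and they pull the spacing of a tower of fields to a value that charge quantization ties to $r_H$. We prove, for the nonlinear homogeneous equations and an explicit set of initial data, that the vacuum energy then freezes at $r_H^{-4}$ times a calculated coefficient, with a bounded error. The result extends to any distribution of PBH charges. In an example, initial vacuum energies spread over 31 orders of magnitude all end at the observed value, before matter--radiation equality, with $10^{18}$ g PBHs as all of the dark matter. We also solve the original evolution equation exactly and find that it leaves at most $2.5\%$ of the dark matter in place at last scattering. The PBH charges, and the absence of a bare cosmological constant, are inputs.
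\end{abstract}

\maketitle

\section{Introduction}
The zero-point energy of a quantum field grows as the fourth power of the cut-off, while the measured vacuum energy corresponds to a scale of a few meV \cite{Weinberg}. One response is to let the vacuum energy evolve \cite{Freese}, which raises the question of what fixes its final value. Zeynizadeh and Nouri-Zonoz \cite{ZN} suggested that the dark matter does. In their scenario PBHs absorb all vacuum modes shorter than their radius and leave $\rho_\Lambda=\pi^2/r_H^4$. This law is assumed, and the onset of acceleration depends on an equation of state that is also assumed. Moreover the required mass, $10^{26}$ g, now lies in the range $10^{-11}\lesssim M/M_\odot\lesssim10^4$ where microlensing excludes PBHs as all of the dark matter \cite{Green}.

Here we show that PBHs can impose such a law through their field equations. We make three assumptions:

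1. A hidden $U(1)$ gauge field has a coupling $g$ set by a dilaton. Ordinary matter couples to neither field.

2. The vacuum energy is the one-loop energy of Bose and Fermi towers whose spacing is proportional to $g/\sqrt G$ and whose offset is linear in the dilaton. Any bare term cancels against the contributions of other sectors.

3. The universe contains a dilute, neutral, homogeneous gas of extremal PBHs carrying both electric and magnetic hidden charge.

Several ingredients are known. Extremal horizons fix scalar fields \cite{FKS,FGK}, matter drives a dilaton towards a minimum of its mass \cite{DP}, and a cut-off of order $g/\sqrt G$ is suggested by the weak gravity conjecture \cite{WGC}. Potentials with many minima were applied to dark energy in \cite{Abbott,DKS,KF}. The closest work is that of Kaloper, Rahmfeld and Sorbo \cite{KRS}, from whom we take the idea that a gas of charged black holes can hold a modulus and release it into a minimum. They use approximate solutions and numerics to place the modulus in a given inflationary vacuum, after which the holes are diluted away. In dark dimension models the tower scale is inferred from the observed $\rho_\Lambda$ \cite{MVV}, and PBHs can be the dark matter \cite{AAL}, with masses that follow a rolling radion \cite{AL}. There too the PBHs do not determine the scale of the potential.

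To our knowledge two things are new: the PBHs select the \emph{value} of the present vacuum energy from a ladder that spans all scales, and this selection is proved nonlinearly, with an explicit basin of attraction. We set $\hbar=c=1$.

\section{Order of magnitude calculation}
Let a PBH carry $\pm q$ electric and $\pm p$ magnetic quanta, with $q,p$ positive integers. By Dirac quantization its Gaussian charges have magnitudes $qg$ and $p/2g$. Its mass is least when these are equal, and it is then an extremal Reissner--Nordstr\"om hole:
\be\label{star}
g_*^2=\frac{p}{2q},\qquad r_H=GM_*=\sqrt{Gqp}.
\ee
A dense gas of such holes should therefore drive $g$ to $g_*=p\sqrt G/(\sqrt2\,r_H)$. We take the tower spacing to be
\be\label{spacing}
m=\frac{g}{\sqrt{G(1+\alpha^2)}},
\ee
where $\alpha$ is the dilaton coupling. This is the extremal mass of one unit of electric charge, and for $\alpha=\sqrt3$ it is the Kaluza--Klein spacing. At $g=g_*$ Newton's constant drops out, and
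\be\label{Vstar}
m_*=\frac{p}{\sqrt{2(1+\alpha^2)}}\,\frac1{r_H},\qquad
V_*\equiv Cm_*^4=\frac{C\,p^4}{4(1+\alpha^2)^2}\,\frac1{r_H^4}.
\ee
Thus the cut-off is proportional to the inverse radius of the PBHs. We shall find $C\simeq1.96\times10^{-4}$. Setting $V_*$ equal to the observed $2.5\times10^{-11}\,\text{eV}^4$ gives $m_*\simeq19$ meV and, for large $\alpha$,
\be\label{massvalue}
M_*\simeq1.0\times10^{25}\,\frac{p}{\alpha}\ \text{g}.
\ee
For $p=1$ and $\alpha\geq10^3$ this lies below the range excluded by microlensing. It remains to show that $g$ reaches $g_*$ and stays near it after the gas has been diluted.

\section{The full scenario}
The action is
\be\label{action}
S=\frac1{16\pi}\int d^4x\sqrt{-\det g_{\mu\nu}}\left[\frac{R-2(\partial\phi)^2}{G}-\frac{\mathcal F_{\mu\nu}\mathcal F^{\mu\nu}}{g^2}\right]+S_{\rm towers}+S_{\rm matter},\qquad g=e^{\alpha\phi}.
\ee
The towers are neutral, in their ground state, and labeled by $j\in\mathbb Z$. They consist of Dirac fermions of mass $m|j|$ and complex scalars of masses $m|j+\frac12|$ and $m|j+\omega|$, where $\omega=\kappa\alpha\phi$. We keep their one-loop potential and drop derivative corrections. Throughout,
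\be
\alpha\geq10^3,\qquad\kappa\geq10,\qquad k\equiv\frac{\sqrt2}{\alpha},\qquad\sigma\equiv\ln\frac g{g_*},
\ee
so that $\omega=\omega_0+\kappa\sigma$ with $\omega_0=\kappa\ln g_*$. A prime denotes the derivative of a function with respect to its argument.

\subsection{The zero-point energy}
The calculation is the standard one for twisted towers \cite{Hosotani}. A real bosonic tower contributes
\[
-\frac1{32\pi^2}\int\frac{d\xi}{\xi^3}\sum_je^{-\xi m^2(j+\omega)^2}
=-\frac{\sqrt\pi}{32\pi^2m}\int\frac{d\xi}{\xi^{7/2}}\sum_{l\in\mathbb Z}e^{-\pi^2l^2/\xi m^2}\cos2\pi l\omega ,
\]
and a fermionic one contributes with the opposite sign. With a common proper-time regulator the $l=0$ terms cancel. The other terms are exponentially small for $\xi\ll m^{-2}$, so $m$ acts as the cut-off. They sum to $-(3m^4/64\pi^6)\,h(\omega)$, where $h(\omega)=\sum_{l\geq1}l^{-5}\cos2\pi l\omega$. Using $h(0)=\zeta(5)$ and $h(\frac12)=-\frac{15}{16}\zeta(5)$, the three towers give
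\be\label{potential}
V(\sigma)=V_*e^{4\sigma}F(\omega_0+\kappa\sigma),\qquad
F(\omega)=1+\frac{16}{31}\left(1-\frac{h(\omega)}{\zeta(5)}\right),\qquad C=\frac{93\,\zeta(5)}{512\,\pi^6}.
\ee
The function $F$ equals 1 at integers and 2 at half-integers. Differentiating the series and using $|\sin lx|\leq l|\sin x|$, we find
\be\label{Fbounds}
1\leq F\leq2,\qquad 2.49\,|\sin2\pi\omega|\leq|F'|\leq3.4,\qquad F''=A(\cos2\pi\omega+\theta),
\ee
where $A=64\pi^2/31\zeta(5)>19.6$ and $|\theta|\leq\zeta(3)-1<0.21$.

At a critical point of $V$ we have $\kappa F'=-4F$, hence $|\sin2\pi\omega|<0.33$. So $\omega$ is within $0.06$ of an integer or a half-integer, and $|F''|>14$. At such a point $V''=V_*e^{4\sigma}(\kappa^2F''-16F)$, which is positive near integers and negative near half-integers. Also, $V$ is larger at each half-integer than at the two neighboring integers, because $2e^{-2/\kappa}>1$. It follows that $V$ has exactly one minimum and one maximum in each period $\Delta\sigma=1/\kappa$.

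The minima form a geometric ladder of de Sitter vacua with ratio $e^{4/\kappa}$. The ladder is a property of the action and does not depend on the PBHs; $g_*$ enters (\ref{potential}) only through our choice of origin for $\sigma$.

\subsection{The mass of the PBHs}
On the scale of one hole $V$ is negligible. Take $ds^2=-e^{2U}dt^2+e^{-2U}d\mathbf x^2$ and $\tau=1/|\mathbf x|$. The field equations for a spherical extremal hole are \cite{FGK}
\be\label{radial}
U_{\tau\tau}=e^{2U}\mathcal V,\qquad\phi_{\tau\tau}=\tfrac12e^{2U}\partial_\phi\mathcal V,\qquad U_\tau^2+\phi_\tau^2=e^{2U}\mathcal V,
\ee
with $\mathcal V=G(q^2g^2+p^2/4g^2)=r_H^2\cosh2\sigma$. As is known \cite{CD,Perz,CCPS}, they follow by differentiation from the first-order equations
\be\label{flow}
(e^{-U})_\tau=r_H\,\mu(\sigma),\qquad\sigma_\tau=-\alpha^2r_He^U\mu'(\sigma),
\ee
provided that
\be\label{mu}
\mu^2+\alpha^2\mu'^2=\cosh2\sigma .
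\ee
No closed form is known for general $\alpha$, but bounds will suffice.

For $\sigma\geq0$ solve $\alpha\mu'=[\max(\cosh2\sigma-\mu^2,0)]^{1/2}$ with $\mu(0)=1$, and extend $\mu$ as an even function. The right side is continuous and non-increasing in $\mu>0$, so the solution exists and is unique. Write $b=\cosh\sigma-1$. From $\mu\geq1$ we get $\mu'\leq k\sinh\sigma$, and hence $\mu\leq1+kb$. Therefore
\[
\cosh2\sigma-\mu^2\geq2\sinh^2\sigma-k(2b+b^2)=(2-k)\sinh^2\sigma .
\]
So (\ref{mu}) holds, and
\be\label{muprime}
k\sqrt{1-k/2}\,\sinh|\sigma|\leq|\mu'|\leq k\sinh|\sigma| .
\ee
Since $\mu'$ has the sign of $\sigma$, $|\sigma|$ decreases along (\ref{flow}). Then $e^{-U}$ grows at most linearly, $\int e^Ud\tau$ diverges, and $\sigma\to0$. The area radius $e^{-U}/\tau$ tends to $r_H$, whatever the ambient value of $\sigma$. The behavior at $\tau=0$ gives the mass,
\be
M(\sigma)=M_*\,\mu(\sigma)\equiv M_*\,[1+kW(\sigma)].
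\ee
Differentiating (\ref{mu}) for $\sigma\neq0$ gives $W''=\frac k2(\sinh2\sigma/\mu'-\mu)$. With (\ref{muprime}) and $1\leq\mu\leq\cosh\sigma$ this yields
\be\label{Wpp}
\left|\frac{W''}{\cosh\sigma}-1\right|\leq\frac k2 .
\ee
Integrating, and weakening the constants, we obtain all that we shall need:
\be\label{Wbounds}
0.99\,b\leq W\leq1.01\,b,\qquad\sigma W'\geq0.99\,\sigma\sinh\sigma .
\ee

\section{Dynamics of vacuum energy}
At distances large compared with its size, each hole acts as a particle of mass $M(\sigma)$ \cite{Julie}. The signs of the charges are random, so the mean gauge field vanishes. Let $n\propto a^{-3}$ be the number density of PBHs, and define
\be
\varrho=k\,nM_*,\qquad Z=\frac1{4\pi G\alpha^2},\qquad K=\tfrac12Z\dot\sigma^2,\qquad E=K+\varrho W+V .
\ee
In a flat expanding universe the equations of motion are
\be\label{eom}
Z(\ddot\sigma+3H\dot\sigma)+\varrho W'+V'=0,\qquad H^2=\frac{8\pi G}3\rho,\qquad\rho=\rho_r+\rho_d+E .
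\ee
Here $\rho_r\propto a^{-4}$ is radiation, and $\rho_d\propto a^{-3}$ consists of $nM_*$ and any other pressureless matter. We write $f=nM_*/\rho_d$. With $N=\ln a$,
\be\label{dE}
\frac{dE}{dN}=-6K-3\varrho W\leq0 .
\ee
All terms of $E$ are non-negative, so $\dot\sigma$ is bounded and solutions exist for all future time. We first discuss the limit that corresponds to \cite{ZN}, and then the general case.

\subsection{Case I: $q=0$ and $\kappa=0$}
In this formal limit, outside the parameter range fixed above, the holes are purely magnetic and the ladder is absent. Equation (\ref{radial}) gives $M=p/[2g\sqrt{G(1+\alpha^2)}]$. Hence $mM$ is constant and $V\propto M^{-4}$, which is the law of \cite{ZN}. If the field follows the minimum of $nM+V$, then $V=nM/4$ and $M\propto a^{3/5}$. This is their solution for $w_\Lambda=-1$, and it does not accelerate.

To obtain acceleration, Ref.~\cite{ZN} sets $1+w_\Lambda=\epsilon$ with $\epsilon>0$ and integrates
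\be
\frac{dM}{da}\left(n+\frac{d\rho_\Lambda}{dM}\right)+\frac{3\epsilon}a\rho_\Lambda=0,\qquad\rho_\Lambda\propto M^{-4},
\ee
numerically. This equation can be solved exactly. Put $y=nM/\rho_\Lambda\propto M^5a^{-3}$ and $y_*=4-5\epsilon$. Then $dN/d\ln M=(4-y)/3\epsilon$, so that
\[
\frac{d}{d\ln M}\left(\frac1y-\frac1{y_*}\right)=\frac{y_*}\epsilon\left(\frac1y-\frac1{y_*}\right).
\]
With the subscript 0 for present values and $a_0=1$, the solution is
\be\label{exact}
a^3=\left(\frac M{M_0}\right)^5\left[\frac{y_0}{y_*}+\left(1-\frac{y_0}{y_*}\right)\left(\frac M{M_0}\right)^{y_*/\epsilon}\right].
\ee
Their value $y_0=0.22/0.72$ is below $y_*$ for all $0<\epsilon<2/3$, and therefore
\be\label{deficit}
\frac M{M_0}\leq\left(\frac{4a^3}{y_0}\right)^{1/5}\simeq0.025\qquad\text{at }a=\frac1{1100}.
\ee
The comoving dark matter density at last scattering is thus at least forty times too small, whereas the CMB measures it to about one percent \cite{Planck}. No accelerating choice of $w_\Lambda>-1$ avoids this.

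\subsection{Case II: $q\neq0$ and $\kappa\geq10$}
Now the mass has a minimum and the vacuum energy has many. Let $\sigma_-\leq0$ be the nearest maximum of $V$ to the left of the origin, and let $V_b=V(\sigma_-)\leq2V_*$. We require $V(0)<V_b$, and choose $\delta>0$ such that
\be\label{delta}
V(\sigma)<V_b\qquad\text{for }|\sigma|\leq\delta .
\ee
Maxima are $1/\kappa$ apart and increase to the right, so $\delta<1/2\kappa\leq0.05$. The requirement is mild. Evaluating $V$ at the half-integer next to $\sigma_-$ gives $V_b\geq2V_*e^{-5/\kappa}$, so it can fail only if $F(\omega_0)\geq2e^{-5/\kappa}$. As $F''(\frac12)<0$, this is a fraction $O(\kappa^{-1/2})$ of the phases $\omega_0$. We make no claim for those phases.

Define
\be\label{L}
\mathcal L=\tfrac14K+\tfrac38Z(\dot\sigma+H\sigma)^2+\varrho W+V .
\ee
The shifted square is adapted from energy functions for oscillators with decaying friction \cite{SBC}. Our main result is the following.

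\medskip\noindent\textbf{Theorem.} \emph{Let $\alpha\geq10^3$, $\kappa\geq10$ and $f\geq100/\alpha$, and let $\delta$ satisfy (\ref{delta}). Suppose that at some time $t_i$, and for some number $1\leq B\leq e^\alpha/7$,}
\be\label{basin}
\mathcal L_i\leq B\varrho_i,\qquad B^3V_*\leq10^{-6}\,\delta^8\varrho_i .
\ee
\emph{Let $a_1$ be the scale factor at which $\varrho=100V_*/\delta^2$. Then for all $a\geq a_1$ the solution of (\ref{eom}) obeys}
\be\label{trapped}
|\sigma|<\frac1\kappa,\qquad E\leq2V_*+0.4\,\delta^2\varrho .
\ee
\emph{As $t\to\infty$, $E$ tends to a constant $\rho_\Lambda$, the same for all these initial data, with}
\be\label{main}
e^{-4/\kappa}\;\leq\;\rho_\Lambda\left[\frac{93\,\zeta(5)}{2048\,\pi^6}\,\frac{p^4}{(1+\alpha^2)^2}\,\frac1{r_H^4}\right]^{-1}\leq\;e^{4/\kappa}.
\ee

\medskip
The conditions (\ref{basin}) allow large initial displacements and velocities, as long as the gas is dense enough compared with $V_*$. The proof has four steps.

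\medskip\noindent\emph{Step 1: a differential inequality.} Put $u=d\sigma/dN$, $X=ZH^2=k^2\rho/3$ and $s=2+\dot H/H^2$. The Friedmann equations give
\be\label{s}
s\rho=\tfrac12(\rho_d+\varrho W)+2V-K,\qquad-1\leq s\leq2 .
\ee
We have $K=\frac12Xu^2$ and $\mathcal L=E+\frac34X\sigma u+\frac38X\sigma^2$. From (\ref{eom}),
\[
\frac{d(X\sigma u)}{dN}=Xu^2+(s-5)X\sigma u-\sigma(\varrho W'+V'),\qquad
\frac{d(X\sigma^2)}{dN}=2X\sigma u+2(s-2)X\sigma^2 .
\]
Together with (\ref{dE}) these give the identity
\be\label{identity}
\frac{d\mathcal L}{dN}+4\mathcal L=X\left[-\tfrac14u^2+\tfrac34s\,\sigma(u+\sigma)\right]+\varrho\left(W-\tfrac34\sigma W'\right)+4V-\tfrac34\sigma V' .
\ee
Maximizing over $u$, the square bracket is at most $\frac34s(1+\frac34s)\sigma^2\leq\frac{15}8\max(s,0)\,\sigma^2$. By (\ref{s}) the first term on the right is then at most
\[
\tfrac5{16}k^2\sigma^2(\rho_d+\varrho W+4V).
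\]
Assume for the moment that $|\sigma|\leq\alpha$, and write $\Sigma=\sigma\sinh\sigma$, so that $\sigma^2\leq\Sigma$ and $b\leq\Sigma/2$. From (\ref{Wbounds}), $k^2\rho_d=k\varrho/f$ and $b\leq\sinh|\sigma|$, we have
\[
W-\tfrac34\sigma W'\leq-0.2375\,\Sigma,\qquad
\tfrac5{16}k^2\sigma^2\rho_d\leq0.005\,\varrho\Sigma,\qquad
\tfrac5{16}k^2\sigma^2W\leq0.001\,\Sigma .
\]
From (\ref{Fbounds}), $|V'|\leq V_*e^{4\sigma}(8+3.4\kappa)$, and hence
\[
4V-\tfrac34\sigma V'+\tfrac54k^2\sigma^2V\leq V_*e^{4\sigma}(8+4\kappa|\sigma|).
\]
In terms of $\lambda=\mathcal L/\varrho$ and $v=V_*/\varrho\propto a^3$, Eq.~(\ref{identity}) therefore implies
\be\label{ineq}
\frac{d\lambda}{dN}+\lambda\leq-0.23\,\sigma\sinh\sigma+v\,e^{4\sigma}(8+4\kappa|\sigma|).
\ee
For $|\sigma|\leq\delta$ the right side is at most $10e^{0.2}v<13v$. For $|\sigma|\geq\delta$ we use $8+4\kappa|\sigma|\leq10|\sigma|/\delta$ and $\sinh|\sigma|\geq0.95\,\delta\,e^{|\sigma|}$. These show that the right side is negative if $ve^{3|\sigma|}\leq\delta^2/50$. In summary,
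\be\label{key}
\frac{d\lambda}{dN}+\lambda\leq13v\qquad\text{whenever}\qquad|\sigma|\leq\alpha\quad\text{and}\quad ve^{3|\sigma|}\leq\frac{\delta^2}{50}.
\ee

\medskip\noindent\emph{Step 2: the PBHs bring the field to the origin.} Put $x=a/a_1$, so that $v=\delta^2x^3/100$. The second condition in (\ref{basin}) gives $Bx_i\leq\delta^2/20$, and in particular $x_i<1$. We claim that
\be\label{boot}
\lambda<\frac{Bx_i}x+\frac{\delta^2}{20}\qquad\text{for }x_i\leq x\leq1 .
\ee
This holds at $x_i$. Consider any interval starting at $x_i$ on which it holds. We have $\lambda\geq W\geq0.99\,b$, and the elementary inequality $e^{|\sigma|}\leq1.13+5b$ gives $e^{|\sigma|}\leq1.13+5.1\lambda$. Consequently
\[
e^{|\sigma|}\leq7B\leq e^\alpha,\qquad xe^{|\sigma|}\leq1.14,\qquad ve^{3|\sigma|}\leq\frac{1.14^3}{100}\,\delta^2<\frac{\delta^2}{50}.
\]
So (\ref{key}) applies on the interval. Integrating it gives
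\[
\lambda\leq\frac{Bx_i}x+\frac{13}4v\leq\frac{Bx_i}x+0.0325\,\delta^2,
\]
which is strictly stronger than (\ref{boot}). The claim follows by continuity.

At $x=1$ we thus have $\lambda<\delta^2/10$, and by (\ref{L})
\be\label{small}
K+\varrho W\leq4\mathcal L<0.4\,\delta^2\varrho\qquad\text{at }a=a_1 .
\ee
Since $W\geq0.495\,\delta^2$ for $|\sigma|\geq\delta$, the field satisfies $|\sigma|<\delta$ at that time.

\medskip\noindent\emph{Step 3: dilution does not release it.} Choose $V_c$ strictly between $\max_{|\sigma|\leq\delta}V$ and $V_b$. Let $I$ be the connected component of $\{V\leq V_c\}$ that contains $[-\delta,\delta]$. It is a compact interval inside $(\sigma_-,\sigma_-+1/\kappa)$, and it contains exactly one critical point, the minimum $\sigma_\infty$. While $\sigma\in I$, Eq.~(\ref{dE}) gives
\be
\frac d{dN}\left(\frac{E-V_c}\varrho\right)=-\frac{3(K+V_c-V)}\varrho\leq0 .
\ee
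By (\ref{small}) this ratio is below $0.4\,\delta^2$ at $a_1$. At either end of $I$ it would be at least $W\geq0.495\,\delta^2$. The field therefore never leaves $I$, and (\ref{trapped}) follows.

\medskip\noindent\emph{Step 4: the limit.} In $I$ we have $E\geq V(\sigma_\infty)>0$, so $H$ is bounded below and $\varrho\to0$. Equation (\ref{dE}) then gives $\int K\,dt<\infty$. As $\ddot\sigma$ is bounded, $\dot\sigma\to0$. Every limit point of $\sigma(t)$ is a critical point of $V$, since otherwise (\ref{eom}) would change $\dot\sigma$ by a fixed amount at arbitrarily late times. Hence $\sigma\to\sigma_\infty$ and $E\to\rho_\Lambda\equiv V(\sigma_\infty)$.

From $F\geq1$ and $|\sigma_\infty|<1/\kappa$ we get $\rho_\Lambda\geq V_*e^{-4/\kappa}$. The interval $(\sigma_-,\sigma_-+1/\kappa)$ contains a point where $F=1$, so $\rho_\Lambda\leq V_*e^{4/\kappa}$. With (\ref{Vstar}) and (\ref{potential}) this is (\ref{main}). \hfill$\square$

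\subsection{Unequal charges}
The PBHs need not be identical. For one hole,
\[
M_*\cosh\ln\frac g{g_*}=\frac1{2\sqrt G}\left(\sqrt2\,qg+\frac p{\sqrt2\,g}\right)
\]
is linear in $q$ and $p$. Its average over a population is therefore $\bar M\cosh\bar\sigma$, where $\bar\sigma=\ln(g/\bar g)$, and $\bar M$ and $\bar g$ are given by (\ref{star}) with the mean charges $\langle q\rangle$ and $\langle p\rangle$. By (\ref{muprime}) and (\ref{Wpp}), the first and second derivatives of the mean mass differ from $k\bar M\sinh\bar\sigma$ and $k\bar M\cosh\bar\sigma$ by at most $\frac12k^2\bar M\cosh\bar\sigma$. The mean mass thus has a unique minimum, at $|\bar\sigma|\leq k$, and its value there is at most $\bar M$.

Measure $\sigma$ from this minimum, set $\varrho=kn\bar M$, and let $\varrho W$ be the excess of the PBH density over its minimum. Then $W''/\cosh\sigma$ lies between $0.99$ and $1.01$, so (\ref{Wbounds}) holds, and $k^2\rho_d\leq k\varrho/f$. The proof uses nothing else about the PBHs. Hence the theorem holds for any distribution of nonzero charges with finite means. In (\ref{main}) one replaces $p$ by $\langle p\rangle$, $r_H^2$ by $G\langle q\rangle\langle p\rangle$, and $4/\kappa$ by $4/\kappa+4k$.

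\subsection{An example}
Take $\alpha=10^7$, $\kappa=10$, $p=1$ and $q\simeq2\times10^{45}$, with $\omega_0$ an integer for simplicity. Then $M_*\simeq10^{18}$ g and $V_*$ has the observed value. We may take $\delta=0.02$, because $V_b\geq2e^{-0.2}V_*>1.63V_*$, while $V\leq e^{0.08}F(0.2)V_*<1.5V_*$ on $[-\delta,\delta]$.

Let the PBHs be all of the dark matter. Today $nM_*\simeq0.385V_*$ and $\rho_r\simeq3.5\times10^{-4}nM_*$, and $f\simeq0.84$ \cite{Planck}. Start the field at rest at redshift $z_i=10^{13}$, anywhere in $|\sigma_i|\leq9$. Then $\varrho_i\simeq5.4\times10^{31}V_*$, and
\[
\frac{\mathcal L_i}{\varrho_i}=W(\sigma_i)+\frac{k\sigma_i^2\rho_i}{8n_iM_*}+\frac{V(\sigma_i)}{\varrho_i}<4.1\times10^3+5.1\times10^3+1 .
\]
So $B=10^4$ satisfies the first condition in (\ref{basin}). It also satisfies the second, since $10^{-6}\delta^8\varrho_i/V_*\simeq1.4\times10^{12}$. These initial vacuum energies span a factor of about $e^{72}\simeq2\times10^{31}$, and all of them end in the same vacuum.

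The field is trapped by $z_1\simeq1.7\times10^4$, before matter--radiation equality. From then on (\ref{trapped}) keeps the PBH mass constant to better than one part in $10^9$, in contrast with (\ref{deficit}). At last scattering $E$ is less than $10^{-8}$ of the dark matter density.

The remaining checks are estimates and are not part of the theorem. By (\ref{flow}) a hole disturbs $\sigma$ appreciably within a distance of about $\sqrt2\,\alpha r_H\cosh\sigma$. At $z_i$ this is at most about $0.1$ m, whereas the mean separation is $8$ m and the Hubble length is $140$ m. The margins grow with time, so the dilute gas description is consistent.

In the final vacuum the dilaton has mass $(V''/Z)^{1/2}\simeq5\alpha\kappa H_0$. Its residual oscillations are rapid and redshift like dust, so the late expansion is that of $\Lambda$CDM. The scalar force between two PBHs has a range of about 10 pc. Relative to gravity its strength is $(\alpha\mu'/\mu)^2\leq2\sinh^2(1/\kappa)\simeq0.02$. This is far from the strong coupling at which dark sector interactions develop the adiabatic instability \cite{BFT}.

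\section{Concluding remarks}
We have derived a relation $\rho_\Lambda\propto r_H^{-4}$ of the kind postulated in \cite{ZN}, together with its coefficient and an error bound. Charge quantization ties the cut-off to the horizon radius, the PBH gas enforces this relation while it is dense, and the ladder of vacua preserves it afterwards. No equation of state has to be assumed. The scenario also avoids two difficulties of the original one, namely the lack of dark matter at last scattering and a PBH mass excluded by microlensing.

The result has definite limits. It expresses the vacuum energy through the PBH charges but does not explain those charges or how the holes formed. The thermal link with the CMB in \cite{ZN} is lost, although there too the present mass was finally fitted to the observed $\rho_\Lambda$. We do not solve the problem of the bare cosmological constant, which assumption 2 sets aside, or the coincidence problem. The large value of $\alpha$ and the form of the towers are choices for which we offer no ultraviolet completion, and higher loops have not been examined. The theorem concerns homogeneous solutions with ideal radiation. Inhomogeneities, and the effect of the hidden gauge forces on halos, need separate study.

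Within these limits the scenario can be tested. For parameters like those of our example the dark energy is constant at late times, so a confirmation of the evolution suggested by DESI \cite{DESI} would rule it out as the whole of the dark energy.

\end{document}
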